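\documentclass[10pt]{amsart}
\usepackage{amssymb}

\def\eps{\epsilon}
\def\M{{\bf M}}
\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\cC{{\mathfrak C}}
\def\DC{{\Delta_\cC}}
\def\eC{{\eps_\cC}}
\def\con{{\bf Conn}}
\def\ot{\otimes}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The structure of calculi whose flat connections are comodules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The correspondence between comodules and flat connections is extended to
all corings, and the curved differential graded rings for which it holds
are determined in terms of jets. When one-forms and two-forms are finitely
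presented, flat connections are shown to be the comodules of a coring if
and only if a condition on three consecutive jet functors is met. No
flatness or projectivity of modules is assumed.
\end{abstract}
\maketitle

\section{Introduction}
Corings, introduced by Sweedler \cite{Swe:pre}, were related to
differential graded rings by Rojter \cite{Roj:mat}. He showed that
$R$-corings with a grouplike element correspond to differential graded
rings $\Omega$ which are {\em semi-free}, i.e., of the form
$T_R(\Omega^1)$. Brzezi\'nski \cite[Theorems~4.4 and 4.5]{Brz:gro} proved
that the category of comodules of such a coring is isomorphic to the
category of flat $\Omega$-connections. He later extended the correspondence
to corings with a surjective counit and semi-free {\em curved} differential
graded rings \cite{Brz:cur}. To our knowledge this is its most general form
so far. Both sides of it are restricted: a counit need not be surjective,
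and most calculi of geometric origin are not semi-free.

In this paper we find the exact range of the correspondence on both sides.
For an arbitrary curved differential graded ring $\Omega$ we prove that the
jets of each module, continued through the ordinals, stabilise. Flat
connections are the comodules of the resulting comonad $E$, and they are
the comodules of a coring precisely when $E$ is a tensor functor
(Theorem~\ref{thm.general}). Our main result turns this into a finite
criterion. A {\em prolongation of order $n$} is a map from $n$-jets to
$(n+1)$-jets subject to conditions that involve no jets beyond order $n+2$.
Every prolongation produces a coring (Theorem~\ref{thm.sufficient}).
Conversely, if $\Omega^1$ and $\Omega^2$ are finitely presented left
modules, then flat connections can be the comodules of a coring only if a
prolongation exists (Theorem~\ref{thm.necessary}). Neither finiteness
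assumption can be omitted. The theorems of \cite{Brz:gro} are recovered
in order one, where the prolongation is the coproduct, and every coring
whatsoever is obtained in order two (Theorem~\ref{thm.all}).

Several of our tools are borrowed. The ring $B$ of Section~2 is
Positselski's \cite{Pos:rel}. Jets of finite order are defined by the
recursion which Flood, Mantegazza and Winther \cite{FMW:jet} use for
uncurved calculi, following the formal theory of differential equations
\cite{Spe:ove}. Their transfinite continuation is modelled on the terminal
sequence of a functor \cite{AdaKou:gre}, \cite{Wor:fin}. For smooth schemes
the description of flat connections by jets is due to Grothendieck and
Berthelot \cite{BerOgu:not}, and a jet comonad appears in \cite{Mar:not}.
The mere existence of a comonad for flat connections can also be derived
from general category theory; the point here is its computation. Finally,
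when the forms are finitely generated projective, flat connections are
modules over a ring of differential operators (cf.\ \cite{Pos:rel},
\cite[Chapter~6]{BegMaj:qua}), and our question reduces to asking whether
that ring is finitely generated projective. This reduction is not available
in the generality considered here.

Section~2 collects elementary properties of flat connections. In Section~3
we construct the jets and prove that they stabilise. The comparison with
comodules is carried out in Section~4, which ends with examples.

Throughout, $R$ is an associative ring with unit and $\ot$ means $\ot_R$.
Unless stated otherwise, modules are right $R$-modules and maps between them
are $R$-linear. We write $\M_R$ for the category of modules and $\M_R^\cC$
for that of right comodules of an $R$-coring $(\cC,\DC,\eC)$. Inside a
tensor product of maps, an object stands for its identity map.

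\section{Basic properties of flat connections}
By a {\em calculus} over $R$ we mean a curved differential graded ring
$\Omega=\bigoplus_{k\geq 0}\Omega^k$ with $\Omega^0=R$. Thus $\Omega$ comes
with an additive graded derivation $d$ of degree one and an element
$h\in\Omega^2$ such that $d^2\omega=h\omega-\omega h$ and $dh=0$. A {\em
connection} in a module $M$ is an additive map $\nabla:M\to M\ot\Omega^1$
with $\nabla(mr)=\nabla(m)r+m\ot dr$. It is extended to $M\ot\Omega^1$ by
$\nabla(m\ot\omega)=\nabla(m)\omega+m\ot d\omega$, and it is {\em flat} if
$\nabla^2(m)+m\ot h=0$ for all $m\in M$. Modules with a flat connection,
briefly {\em flat connections}, and module maps commuting with $\nabla$ form
a category $\con_0(\Omega)$. For $h=0$ this is the category studied in
\cite{Brz:gro}. We say that a coring $\cC$ {\em represents} $\con_0(\Omega)$
if there is an isomorphism $\con_0(\Omega)\cong\M_R^\cC$ which commutes with
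the forgetful functors to $\M_R$.

Following \cite{Pos:rel}, form the Ore extension of $\Omega$ by an element
$g$ of degree one with $g\omega-(-1)^k\omega g=d\omega$ for
$\omega\in\Omega^k$. The element $g^2-h$ is central by the axioms of a
calculus. Let $B$ be the quotient by the ideal it generates. Then
$$
B^{k+1}=\Omega^{k+1}\oplus\Omega^kg=\Omega^{k+1}\oplus g\Omega^k,
$$
as left and as right modules respectively. The ring $B$ has a graded
derivation $\partial$ of degree $-1$ with $\partial\Omega=0$ and
$\partial g=1$. Put $P=B^1$ and $W=B^2$, and consider the bimodule maps
$\eps=\partial|_P:P\to R$ and $\mu:P\ot P\to W$, the latter being the
product. For maps $a:X\to Y\ot P$ and $b:Y\to Z\ot P$ write
$$
\bar a=(Y\ot\eps)a:X\to Y,\qquad b*a=(Z\ot\mu)(b\ot P)a:X\to Z\ot W.
$$
Since $\partial(pq)=\eps(p)q-p\eps(q)$ for $p,q\in P$, an application of
$Z\ot\partial$ shows that
\begin{equation}\label{eq.star}
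b*a=0\quad\Longrightarrow\quad(\bar b\ot P)a=b\bar a.
\end{equation}

\begin{lemma}\label{lem.rho}
The formula $\rho(m)=\nabla(m)+m\ot g$ gives a bijection between connections
in $M$ and module maps $\rho:M\to M\ot P$ with $\bar\rho={\rm id}$. The map
$\rho*\rho$ takes values in $M\ot\Omega^2$, and it is zero if and only if
$\nabla$ is flat.
\end{lemma}
\begin{proof}
We have $M\ot P=(M\ot\Omega^1)\oplus(M\ot g)$, and the relation $gr-rg=dr$
makes the Leibniz rule equivalent to the linearity of $\rho$. If
$\nabla(m)=\sum_im_i\ot\omega_i$, then
$$
(\rho*\rho)(m)=\sum_i\nabla(m_i)\omega_i+\sum_im_i\ot(g\omega_i+\omega_ig)
+m\ot g^2=\nabla^2(m)+m\ot h.
$$
Finally, $M\ot\Omega^2$ is a direct summand of the group $M\ot W$.
\end{proof}

From now on connections are given by the maps $\rho$. The next lemma will be
our source of flat connections.

\begin{lemma}\label{lem.telescope}
Let $\sigma_k:F_k\to F_{k+1}\ot P$, $k\geq0$, be module maps with
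$\sigma_{k+1}*\sigma_k=0$. Then the $\sigma_k$ induce a flat connection in
the direct limit of the $F_k$ along the maps $\bar\sigma_k$.
\end{lemma}
\begin{proof}
By \eqref{eq.star},
$(\bar\sigma_{k+1}\ot P)\sigma_k=\sigma_{k+1}\bar\sigma_k$. As tensor
products commute with direct limits, the $\sigma_k$ induce a map $\rho$, and
clearly $\bar\rho={\rm id}$ and $\rho*\rho=0$.
\end{proof}

For an additive functor $F:\M_R\to\M_R$, the module $F(R)$ is a bimodule,
and there is a natural map
$$
\theta_N:N\ot F(R)\to F(N),\qquad n\ot x\mapsto F(r\mapsto nr)(x).
$$
We call $F$ a {\em tensor functor} if all the $\theta_N$ are bijective or,
equivalently, if $F\cong-\ot X$ for a bimodule $X$. Since $\theta$ is natural
in $F$, a retract of a tensor functor is a tensor functor. Natural maps
$-\ot X\to-\ot X'$ are the same as bimodule maps $X\to X'$.

A flat connection $E(N)$ with a module map $j_0:E(N)\to N$ is {\em cofree}
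on $N$ if each module map $f:M\to N$ from a flat connection $M$ equals
$j_0\hat f$ for a unique morphism of flat connections $\hat f:M\to E(N)$.
If these exist for all $N$, they form a right adjoint of the forgetful
functor, and hence an additive comonad $E$ on $\M_R$.

\begin{proposition}\label{prop.beck}
Suppose that there is a cofree flat connection on every module. Then
$M\mapsto(M,\widehat{{\rm id}_M})$ is an isomorphism of $\con_0(\Omega)$
with the category of $E$-comodules. Moreover, $\con_0(\Omega)$ is
represented by a coring if and only if $E$ is a tensor functor, and the
coring is then isomorphic to $E(R)$.
\end{proposition}
\begin{proof}
By Beck's theorem \cite[VI.7]{Mac:cat}, the first claim holds provided the
forgetful functor creates equalisers of those pairs $a,b:M\to M'$ which have
a split equaliser $i:L\to M$ in $\M_R$. Split equalisers are preserved by
all functors, so $\rho i=(i\ot P)\rho_L$ for a unique $\rho_L$. The
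injectivity of $i$ and $i\ot W$ shows that $\rho_L$ is a flat connection.
The injectivity of $i\ot P$ shows that $i$ is an equaliser in
$\con_0(\Omega)$.

A comonad structure on $-\ot\cC$ is the same as a coring structure on
$\cC$, and the two have the same comodules. Conversely, the forgetful
functor $\M_R^\cC\to\M_R$ has the right adjoint $-\ot\cC$. So if $\cC$
represents $\con_0(\Omega)$, then $E\cong-\ot\cC$ as comonads.
\end{proof}

\section{The jet system}
In this section indices run either through $\N=\{0,1,\ldots\}$ or through
all the ordinals. A {\em jet system} is an inverse system of modules
$X_\alpha$ together with maps $\iota_\alpha:X_{\alpha+1}\to X_\alpha\ot P$
such that
\begin{equation}\label{eq.system}
\bar\iota_\alpha=\pi_\alpha,\qquad
(\pi_\beta\ot P)\iota_\alpha=\iota_\beta\pi_{\beta+1}\quad(\beta\leq\alpha),
\qquad\iota_\alpha*\iota_{\alpha+1}=0.
\end{equation}
Here $\pi_\beta$ denotes any structure map of the inverse system with
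codomain $X_\beta$. Morphisms of jet systems are morphisms of inverse
systems which commute with the $\iota_\alpha$. A flat connection is the same
as a constant jet system.

The {\em jets} $J_\alpha=J_\alpha(N)$ of a module $N$ are defined
recursively. Put $J_0=N$, take inverse limits at limit ordinals, and set
$$
J_{\alpha+1}=\{x\in J_\alpha\ot P\;|\;
(J_\beta\ot\mu)(\iota_\beta\pi_{\beta+1}\ot P)(x)=0
\mbox{ for all }\beta<\alpha\}.
$$
Let $\iota_\alpha$ be the inclusion, and let $J_{\alpha+1}\to J_\alpha$ be
$\bar\iota_\alpha$. The second condition in \eqref{eq.system} follows from
\eqref{eq.star} with $a=\iota_\alpha$ and $b=\iota_\beta\pi_{\beta+1}$. The
third one holds by definition. Thus $J(N)$ is a jet system, and it depends
functorially on $N$. For finite $\alpha$ the equation with the largest
$\beta$ implies the others, so that
$$
J_1=N\ot P,\qquad
J_{n+1}=\ker\big(J_n\ot P\to J_{n-1}\ot P\ot P\to J_{n-1}\ot W\big).
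$$

\begin{proposition}\label{prop.universal}
Let $X$ be a jet system. Every module map $f:X_0\to N$ extends to a unique
morphism of jet systems $f_\alpha:X_\alpha\to J_\alpha(N)$.
\end{proposition}
\begin{proof}
At a limit ordinal $f_\alpha$ is determined by the preceding maps. At a
successor we are forced to put $f_{\alpha+1}=(f_\alpha\ot P)\iota_\alpha$.
This takes values in $J_{\alpha+1}$, since for $\beta<\alpha$,
\begin{align*}
(\iota_\beta\pi_{\beta+1}f_\alpha)*\iota_\alpha
&=(f_\beta\ot W)\big((\iota_\beta\pi_{\beta+1})*\iota_\alpha\big)\\
&=(f_\beta\ot W)(\iota_\beta*\iota_{\beta+1})\pi_{\beta+2}=0.
\end{align*}
Applying $\eps$ we get $\pi_\alpha f_{\alpha+1}=f_\alpha\pi_\alpha$.
\end{proof}

In particular, a module map $f:M\to N$ from a flat connection has jets
$f_\alpha:M\to J_\alpha(N)$. We say that $J(N)$ {\em stabilises} at a module
$E$ if there are compatible maps $j_\alpha:E\to J_\alpha$ such that
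\begin{enumerate}
\item[(S1)] $j_\gamma$ is injective for some $\gamma$;
\item[(S2)] for each $\beta$ there is $\alpha\geq\beta$ with
$\pi_\beta(J_\alpha)=j_\beta(E)$.
\end{enumerate}

\begin{proposition}\label{prop.stable}
If $J(N)$ stabilises at $E$, then $E$ has a flat connection which is cofree
on $N$, and the $j_\alpha$ are the jets of $j_0$.
\end{proposition}
\begin{proof}
Take $\gamma$ as in (S1), and $\alpha$ as in (S2) for $\beta=\gamma$. The
map $r=j_\gamma^{-1}\pi_\gamma:J_\alpha\to E$ satisfies
$rj_\alpha={\rm id}$. Define
$$
\rho=(r\ot P)\iota_\alpha j_{\alpha+1}:E\to E\ot P.
$$
Then $\bar\rho=rj_\alpha={\rm id}$. Given $\beta\geq\gamma$, condition (S2)
shows that $j_\beta r\pi_\alpha=\pi_\beta$ on $J_\delta$ for all large
$\delta$. Therefore
$$
(j_\beta\ot P)\rho=(j_\beta r\pi_\alpha\ot P)\iota_\delta j_{\delta+1}
=(\pi_\beta\ot P)\iota_\delta j_{\delta+1}=\iota_\beta j_{\beta+1},
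$$
and the same follows for smaller $\beta$ by projection. Hence
$$
(j_\alpha\ot W)(\rho*\rho)=(\iota_\alpha*\iota_{\alpha+1})j_{\alpha+2}=0.
$$
As $j_\alpha$ is a split monomorphism, $\rho$ is flat, and the $j_\beta$
form a morphism of jet systems.

Let $f:M\to N$ be a module map from a flat connection. Each $f_\beta$
factors through all the higher jets, so it takes values in $j_\beta(E)$.
Thus $f_\beta=j_\beta\hat f$ for all $\beta$, where $\hat f=rf_\alpha$. Both
$(\hat f\ot P)\rho$ and $\rho\hat f$ are sent to $\iota_\alpha f_{\alpha+1}$
by the injective map $j_\alpha\ot P$, so $\hat f$ is a morphism of flat
connections. If $f'$ is another one with $j_0f'=f$, then
$j_\gamma f'=f_\gamma$ by Proposition~\ref{prop.universal}, whence
$f'=\hat f$.
\end{proof}

The functor $-\ot P$ need not preserve monomorphisms or any inverse limits.
Nevertheless we have the following

\begin{proposition}\label{prop.converge}
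For every calculus and every module $N$, the system $J(N)$ indexed by all
the ordinals stabilises.
\end{proposition}
\begin{proof}
The submodules $\pi_\beta(J_\alpha)\subseteq J_\beta$ decrease with
$\alpha$, so for large $\alpha$ they are all equal to some $I_\beta$. Note
that $\pi_\beta(I_{\beta+1})=I_\beta$. We claim that every $z\in I_{\beta+1}$
is of the form $f_{\beta+1}(m)$, where $f:M\to N$ is a module map from a
flat connection whose underlying module is countably generated.

A {\em chain of length $n$} consists of finitely presented modules
$F_0=R,F_1,\ldots,F_n$ and of maps
$$
\sigma_k:F_k\to F_{k+1}\ot P\quad(k<n),\qquad
w_k:F_k\to J_{\beta+1}\quad(k\leq n),
$$
such that $\sigma_{k+1}*\sigma_k=0$ and $w_0(1)=z$. A {\em realisation at
height $\alpha>\beta$} is a family $v_k:F_k\to J_{\alpha+(n-k)}$ with
$$
\pi_{\beta+1}v_k=w_k\quad(k\leq n),\qquad
\iota v_k=(v_{k+1}\ot P)\sigma_k\quad(k<n).
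$$
By \eqref{eq.system}, a realisation projects to one at any lower height.
Call a chain {\em good} if it can be realised at every height. The chain of
length zero is good because $z\in I_{\beta+1}$.

Take a good chain of length $n$ and a realisation of it at height
$\alpha+1$, where $\alpha>\beta$. Write $J_\alpha$ as a directed colimit of
finitely presented modules. Since $F_n$ is finitely presented,
$\iota_\alpha v_n=(v\ot P)\sigma_n$ for some term $v:F\to J_\alpha$ of this
colimit and some $\sigma_n:F_n\to F\ot P$. If $n\geq1$, then
$$
(v\ot W)(\sigma_n*\sigma_{n-1})=(\iota_\alpha*\iota_{\alpha+1})v_{n-1}=0.
$$
As $F_{n-1}$ is finitely generated, we may pass to a later term and assume
that $\sigma_n*\sigma_{n-1}=0$. With $F_{n+1}=F$ and
$w_{n+1}=\pi_{\beta+1}v$ we obtain an extension of the chain which is
realised at height $\alpha$. Up to isomorphism there is only a set of
extensions of length $n+1$. If each of them failed at some height, all would
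fail at a common height, contrary to what we have just shown. So a good
chain has a good extension.

Consequently there is an infinite chain with good initial segments. Let $M$
be the flat connection which it defines by Lemma~\ref{lem.telescope}. The
existence of realisations gives
$$
w_{k+1}\bar\sigma_k=w_k,\qquad
\iota_\beta w_k=(\pi_\beta w_{k+1}\ot P)\sigma_k.
$$
Hence the $w_k$ induce $w:M\to J_{\beta+1}$ with
$\iota_\beta w=(\pi_\beta w\ot P)\rho$. Put $f=\pi_0w$. Induction on
$\gamma\leq\beta+1$ yields $\pi_\gamma w=f_\gamma$. Thus $z=f_{\beta+1}(m)$,
where $m$ is the image of $1\in F_0$, and the claim is proven.

Now let $T$ be the direct sum of the $M$ over a set of representatives of
all pairs $(M,f)$ as in the claim, and let $t:T\to N$ be the sum of the maps
$f$. Then $T$ is a flat connection, and $t_\beta(T)=I_\beta$ for every
$\beta$. The kernels of the $t_\beta$ decrease, so for large $\beta$ they
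are all equal to one submodule $K$. The system $J(N)$ stabilises at $T/K$.
\end{proof}

\section{Prolongations and comodules}
Write $E(N)$ for the module at which the jets of $N$ stabilise.
Propositions~\ref{prop.beck}, \ref{prop.stable} and \ref{prop.converge}
combine into the following

\begin{theorem}\label{thm.general}
For every calculus $\Omega$ over $R$, the stable jets form a comonad $E$ on
$\M_R$ whose category of comodules is isomorphic to $\con_0(\Omega)$. A
coring representing $\con_0(\Omega)$ exists if and only if
$\theta_N:N\ot E(R)\to E(N)$ is bijective for all $N$. In this case it is
unique up to isomorphism and equal to $E(R)$.
\end{theorem}

We now replace this condition by one which refers to finitely many jets
only. Let $n\in\N$. A {\em prolongation of order $n$} is a natural
transformation $u:J_n\to J_{n+1}$ of functors $\M_R\to\M_R$ such that
\begin{enumerate}
\item[(P1)] $\pi_0u=\pi_0$;
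\item[(P2)] $u\ot P:J_n\ot P\to J_{n+1}\ot P$ maps $J_{n+1}$ into $J_{n+2}$;
\item[(P3)] $u$ factors through a tensor functor.
\end{enumerate}
No coring has to be known in advance. Indeed, by the naturality of $\theta$,
condition (P3) says that $u$ factors naturally through
$\theta:-\ot J_{n+1}(R)\to J_{n+1}$.

\begin{theorem}\label{thm.sufficient}
Let $\Omega$ be a calculus with a prolongation of order $n$. Then
$\con_0(\Omega)$ is represented by a coring $\cC$ which, as a bimodule, is a
direct summand of $J_n(R)$. There is a natural map $s:J_n\to-\ot\cC$ such
that the coaction on a flat connection $M$ is the composite of the $n$-th
jet $M\to J_n(M)$ of the identity with $s$. Furthermore $j_n:E\to J_n$ is
injective, and $\pi_k(J_{n+k})=j_k(E)$ for all $k\in\N$.
\end{theorem}
\begin{proof}
Put $u_0=u$ and define $u_k:J_{n+k}\to J_{n+k+1}$ recursively by
$$
\iota_{n+k+1}u_{k+1}=(u_k\ot P)\iota_{n+k}.
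$$
The right hand side takes values in $J_{n+k+2}$. For $k=0$ this is (P2), and
for $k\geq1$ it follows from
$$
(\iota_{n+k}u_k)*\iota_{n+k}=(u_{k-1}\ot W)(\iota_{n+k-1}*\iota_{n+k})=0.
$$
Applying $\eps$ to the recursion we see that the $u_k$ commute with the
projections. Hence $(\pi_ku_k)_k$ and $(\pi_k)_k$ are two morphisms from the
jet system $(J_{n+k})_{k\in\N}$ to $(J_k)_{k\in\N}$. They agree for $k=0$ by
(P1), so Proposition~\ref{prop.universal} gives
\begin{equation}\label{eq.lag}
\pi_ku_k=\pi_k:J_{n+k}\to J_k,\qquad k\in\N.
\end{equation}

Let $L$ be the inverse limit of the $J_k$, $k\in\N$, with projections $j_k$.
If $x=(x_k)\in L$, then the elements $u_kx_{n+k}$ are compatible. By
\eqref{eq.lag} the element of $L$ which they define is $x$ itself. Thus
\begin{equation}\label{eq.rec}
x_{n+k+1}=u_kx_{n+k}.
\end{equation}
Given $z\in J_{n+k}$, put $z_k=z$ and $z_{l+1}=u_lz_l$ for $l\geq k$. By
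\eqref{eq.lag}, $\pi_lz_{l+1}=\pi_lz_l$, so the elements $\pi_lz_l\in J_l$
define an element $s_k(z)\in L$. We have obtained natural maps
$s_k:J_{n+k}\to L$ with
$$
j_ks_k=\pi_k,\qquad s_0=s_1u,\qquad s_0j_n={\rm id},
$$
where the last equality follows from \eqref{eq.rec}. Therefore $j_n$ is
injective and $\pi_k(J_{n+k})=j_k(L)$, i.e., the jets of finite order
stabilise at $L$. By Proposition~\ref{prop.stable}, $L$ is cofree and can be
identified with $E$.

Since $s_1uj_n={\rm id}$, condition (P3) makes $E$ a retract of a tensor
functor. By Proposition~\ref{prop.beck}, $\cC=E(R)$ represents
$\con_0(\Omega)$. The natural retraction $s=s_0$ of $j_n$ exhibits $\cC$ as
a bimodule summand of $J_n(R)$. Finally, $\hat f=sf_n$ for every $f$, and
the case $f={\rm id}$ is the formula for the coaction.
\end{proof}

\begin{remark}\label{rem.two}
Suppose that a tensor functor $F$ carries a natural flat connection and a
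natural map $f:F(N)\to N$ whose jets $f_n$ and $f_{n+1}$ are bijective. Then
$u=f_{n+1}f_n^{-1}$ is a prolongation. Indeed, (P1) and (P3) are clear, and
$(u\ot P)\iota_nf_{n+1}=(f_{n+1}\ot P)\rho=\iota_{n+1}f_{n+2}$ gives (P2).
Since $f_n=j_n\hat f$ and $j_n$ is injective, $\hat f:F\to E$ is an
isomorphism.
\end{remark}

The known form of the correspondence is the case of order one.

\begin{example}\label{ex.semifree}
A semi-free calculus $\Omega=T_R(\Omega^1)$, curved or not, has a
prolongation of order one. The representing coring is $P$, and the coaction
on a flat connection is $m\mapsto\nabla(m)+m\ot g$. For the calculus of a
coring with a grouplike element this is the isomorphism of
\cite[Theorem~4.5]{Brz:gro}.
\end{example}
\begin{proof}
The product $P\ot\Omega^k\to B^{k+1}$ is bijective for $k\geq1$, because
$P=\Omega^1\oplus gR$. Hence $\ker\mu$ is a bimodule complement of
$P\ot\Omega^1=\ker(P\ot\eps)$ in $P\ot P$. There is thus a unique bimodule
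map $\Delta:P\to P\ot P$ with $\mu\Delta=0$ and $\bar\Delta={\rm id}$, and
$N\ot\Delta$ is a bijection $J_1(N)\to J_2(N)$. By \eqref{eq.star} also
$(\eps\ot P)\Delta={\rm id}$.

View $\rho=N\ot\Delta$ as a connection in $N\ot P$. By Lemma~\ref{lem.rho},
$\rho*\rho$ takes values in $N\ot P\ot\Omega^2\cong N\ot B^3$. There it is
induced by the triple product applied to $(\Delta\ot P)\Delta$, which
vanishes as $\mu\Delta=0$. So $\rho$ is flat. The map $f=N\ot\eps$ has jets
$f_1={\rm id}$ and $f_2=N\ot\Delta$, and Remark~\ref{rem.two} applies. The
coring is $(P,\Delta,\eps)$, and the coaction is the first jet of the
identity, that is, the map of Lemma~\ref{lem.rho}.

If $\Omega=T_R(\ker\eC)$ is the calculus attached in \cite{Brz:gro} to a
grouplike element $g\in\cC$, then $P=\ker\eC\oplus Rg=\cC$ and $\eps=\eC$.
The formulae $\DC(g)=g\ot g$ and
$\DC(\omega)=g\ot\omega+\omega\ot g-d\omega$ show that $\mu\DC=0$. Hence
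$\Delta=\DC$.
\end{proof}

We come to the converse of Theorem~\ref{thm.sufficient}. It says that under
a finiteness assumption an abstract isomorphism with a category of comodules
is automatically of finite order. The assumption holds, for instance, for
the de Rham complex of any affine scheme of finite type over a field, and
for any finite dimensional calculus. The proof is a compactness argument in
the style of model theory. It uses Lenzing's theorem \cite{Len:end} that a
left module $X$ is finitely presented if and only if $-\ot X$ commutes with
all direct products.

\begin{theorem}\label{thm.necessary}
Let $\Omega$ be a calculus such that $\Omega^1$ and $\Omega^2$ are finitely
presented left $R$-modules. Then $\con_0(\Omega)$ is represented by a coring
if and only if $\Omega$ has a prolongation. In this case the coring is
finitely presented as a left $R$-module.
\end{theorem}
\begin{proof}
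In view of Theorem~\ref{thm.sufficient}, we assume that $\cC$ represents
$\con_0(\Omega)$, so that $E=-\ot\cC$, and construct a prolongation. The
left modules $P\cong\Omega^1\oplus R$ and $W\cong\Omega^2\oplus\Omega^1$ are
finitely presented. Hence products of flat connections are formed on the
underlying modules. A right adjoint preserves products, so $-\ot\cC$
commutes with products and $\cC$ is finitely presented.

For a sequence of modules $(N_i)_{i\in\N}$ write
$[N_i]=\prod_iN_i/\bigoplus_iN_i$. This operation is exact, disregards
finitely many terms, and commutes with $-\ot P$, $-\ot W$ and $-\ot\cC$. The
connection in $E(N)$ and the map $j_0$ are natural in $N$, and so they are
induced by bimodule maps $\cC\to\cC\ot P$ and $\cC\to R$. It follows that
$[E(N_i)]$, with the map $[j_0]$, is the cofree flat connection on $[N_i]$.

Fix a sequence $(N_i)$, and put
$$
F_k=[J_{i-k}(N_i)],\qquad k\in\N,
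$$
the terms with $i<k$ being ignored. The maps $\iota$ induce
$\sigma_k:F_k\to F_{k+1}\ot P$ with $\sigma_{k+1}*\sigma_k=0$. Let $M$ be
the flat connection given by Lemma~\ref{lem.telescope}. For $l\in\N$ the
projections $\pi_l$ induce maps $p_l:M\to[J_l(N_i)]$ which satisfy
$[\iota_l]p_{l+1}=(p_l\ot P)\rho$. Let $q:M\to[E(N_i)]$ be the morphism of
flat connections with $[j_0]q=p_0$. The maps $[j_l]q$ satisfy the same
recursion as the $p_l$, and $[\iota_l]$ is injective. Therefore
\begin{equation}\label{eq.pq}
p_l=[j_l]q,\qquad l\in\N.
\end{equation}
Next let $a:[E(N_i)]\to F_0\to M$ be induced by the maps
$j_i:E(N_i)\to J_i(N_i)$. It is a morphism of flat connections, because
$\iota_{i-1}j_i=(j_{i-1}\ot P)\rho$. Since $[j_0]qa=p_0a=[j_0]$, cofreeness
gives
\begin{equation}\label{eq.qa}
qa={\rm id}.
\end{equation}

We deduce that (S1) and (S2) hold with finite indices which do not depend on
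the module. Suppose first that for every $i$ there is a module $N_i$ and a
non-zero $c_i\in E(N_i)$ with $j_i(c_i)=0$. Then $[c_i]\neq0$ and
$a[c_i]=0$, contrary to \eqref{eq.qa}. Thus there is $\gamma\in\N$ such that
$j_\gamma$ is injective for all modules. Now fix $l\in\N$, and suppose that
for every $i\geq l$ there is a module $N_i$ and $x_i\in J_i(N_i)$ with
$\pi_l(x_i)\notin j_l(E(N_i))$. Let $x\in M$ be the image of $[x_i]\in F_0$,
and write $q(x)=[c_i]$. By \eqref{eq.pq}, $\pi_l(x_i)=j_l(c_i)$ for all
large $i$, a contradiction. Thus for each $l$ there is $i\in\N$ with
$\pi_l(J_i)=j_l(E)$ for all modules.

Choose finite $\alpha\geq\gamma$ with $\pi_\gamma(J_\alpha)=j_\gamma(E)$,
and then finite $n\geq\alpha$ with
$\pi_{\alpha+1}(J_{n+1})=j_{\alpha+1}(E)$. The map
$r=j_\gamma^{-1}\pi_\gamma:J_\alpha\to E$ is natural and
$rj_\alpha={\rm id}$. Define
$$
u=j_{n+1}r\pi_\alpha:J_n\to J_{n+1}.
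$$
It factors through $E$, and $\pi_0u=j_0r\pi_\alpha=\pi_0$, so (P3) and (P1)
hold. Take $x\in J_{n+1}$ and write $\pi_{\alpha+1}(x)=j_{\alpha+1}(e)$.
Then
$$
(r\pi_\alpha\ot P)\iota_n(x)=(r\ot P)\iota_\alpha j_{\alpha+1}(e)
=(rj_\alpha\ot P)\rho(e)=\rho(e).
$$
Hence $(u\ot P)\iota_n(x)=(j_{n+1}\ot P)\rho(e)=\iota_{n+1}j_{n+2}(e)$,
which proves (P2).
\end{proof}

It remains to see which corings occur. By Example~\ref{ex.semifree} and the
uniqueness in Theorem~\ref{thm.general}, semi-free calculi give only corings
with a surjective counit. The tensor ring $T_R(\cC)$ is made into a calculus
for every $\cC$ in \cite{Brz:cur}, but its flat connections need not be
counital. We impose counitality by means of a generator of degree two.
Encoding a unit or a counit by a curvature is a familiar device in Koszul
duality (cf.\ \cite{HirMil:cur}).

\begin{theorem}\label{thm.all}
Every $R$-coring $\cC$ represents $\con_0(\Omega)$ for a calculus $\Omega$
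with a prolongation of order two. Explicitly, $\Omega=T_R(\cC\oplus Rt)$,
where $\cC$ is in degree one and $Rt$ is a copy of the bimodule $R$ in
degree two, with
$$
d(R)=0,\qquad dt=0,\qquad dc=-\DC(c)-\eC(c)t\quad(c\in\cC),\qquad h=t.
$$
\end{theorem}
\begin{proof}
The formulae define a derivation, since they give a bimodule map on the
generators. Coassociativity and counitality yield $d^2c=tc-ct$, and
$d^2=[t,-]$ holds trivially on $R$ and $t$. So $\Omega$ is a calculus. A
connection is a module map $\nabla:M\to M\ot\cC$, and
$$
\nabla^2(m)+m\ot h=\big((\nabla\ot\cC)\nabla-(M\ot\DC)\nabla\big)(m)
+\big(m-(M\ot\eC)\nabla(m)\big)\ot t.
$$
As $\Omega^2=(\cC\ot\cC)\oplus Rt$, the connection is flat if and only if
$\nabla$ is a coaction. The morphisms are also the same, so $\cC$ represents
$\con_0(\Omega)$.

We apply Remark~\ref{rem.two} to the comodule $N\ot\cC$ and $f=N\ot\eC$.
Here $P=\cC\oplus Rg$ as bimodules. An element of $N\ot P\ot P$ has
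components $x\in N\ot\cC\ot\cC$, $y,z\in N\ot\cC$ and $v\in N$, which
correspond to $\cC\ot\cC$, $\cC\ot g$, $g\ot\cC$ and $g\ot g$ respectively.
Since $gc=-cg-\DC(c)-\eC(c)t$ and $g^2=t$, it lies in $J_2$ precisely when
$$
x=(N\ot\DC)(z),\qquad y=z,\qquad v=(N\ot\eC)(z),
$$
that is, when it equals $f_2(z)$. Thus $f_2$ is bijective, and consequently
$f_3$ is injective. The map $f_1(z)=z+f(z)\ot g$ is a split monomorphism,
hence so is $\pi_1=f_1f_2^{-1}:J_2\to J_1$. If $w\in J_3$ and
$\pi_2(w)=f_2(z)$, then
$$
(\pi_1\ot P)\iota_2(w)=\iota_1f_2(z)=(\pi_1\ot P)\iota_2f_3(z),
$$
so that $w=f_3(z)$. Therefore $f_3$ is bijective too.
\end{proof}

Theorems~\ref{thm.sufficient} and \ref{thm.all} together say that the
categories of comodules of $R$-corings are exactly the categories of flat
connections for calculi with a prolongation.

Our first example is a calculus which in general is neither semi-free nor
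flat over $R$. The argument is the usual proof of the Poincar\'e lemma.

\begin{example}\label{ex.fat}
Let $k$ be a field of characteristic zero, let $R=\bigoplus_{p\geq0}R_p$ be
a finite dimensional commutative graded algebra with $R_0=k$, and let
$\Omega$ be its de Rham complex over $k$. Then $\con_0(\Omega)$ is
represented by the Sweedler coring $R\ot_kR$, and hence $\Omega$ has a
prolongation. For $R=k[x]/(x^n)$, $n\geq2$, the module $\Omega^1$ is not
flat, and $\Omega^2=0\neq\Omega^1\ot\Omega^1$.
\end{example}
\begin{proof}
The grading of $R$ gives $\Omega$ a grading by weight. Let $i$ be the
contraction with the Euler derivation, so that $di+id$ is multiplication by
the weight. For a flat connection $M$, the operator $D=\nabla i+i\nabla$ on
$M\ot\Omega$ commutes with $\nabla$, and
$D(m\ot\omega)=D(m)\ot\omega+p\,m\ot\omega$ for $\omega$ of weight $p$. Also
$D(M)\subseteq MR_{>0}$, so $D$ acts as $p$ on $MR_{\geq p}/MR_{>p}$.
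Therefore $D$ is diagonalisable on $M$, and its eigenspaces make $M$ a
graded module generated by $M_0$. The eigenvalues on $M\ot\Omega^1$ are
positive, so $\ker\nabla=M_0$.

The product $M_0\ot_kR\to M$ is thus a graded surjective morphism of
connections. Suppose that its kernel $K$ is non-zero, and take a non-zero
$x\in K$ of least weight $p$. Then $p>0$. The element $(M_0\ot_kd)(x)$ has
weight $p$ and lies in the image of $K\ot\Omega^1$, whose weights exceed
$p$. So it vanishes, and applying $i$ we get $px=0$, a contradiction. It
follows that $V\mapsto(V\ot_kR,V\ot_kd)$ is an equivalence from vector
spaces to $\con_0(\Omega)$. Hence $E$ is the comonad of restriction and
extension of scalars along $k\to R$, which is $-\ot(R\ot_kR)$.
\end{proof}

The next two examples show that both assumptions of
Theorem~\ref{thm.necessary} are needed.

\begin{example}
There is a calculus with $\Omega^1=0$ and $\Omega^2$ cyclic, for which
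$\con_0(\Omega)$ is represented by a coring but no prolongation exists.
\end{example}
\begin{proof}
Let $R$ be the quotient of a polynomial ring $k[x_1,x_2,\ldots]$ over a
field by the relations $x_ix_j=0$ for $i\neq j$ and $x_i^{i+1}=0$. Let $I$
be the ideal generated by the $x_i$. Take $\Omega=R\oplus R/I$, with $R/I$
in degree two, $d=0$ and $h=1+I$. A flat connection is a module with $M=MI$.
Then $Mx_i=Mx_i^2=\cdots=0$, so $M=0$. Thus the zero coring represents
$\con_0(\Omega)$. On the other hand $J_n(R)=I^{\lfloor n/2\rfloor}$ is
non-zero and embeds in $J_0(R)$ for every $n$. By the last statement of
Theorem~\ref{thm.sufficient} there is no prolongation.
\end{proof}

\begin{example}
There is a calculus with $\Omega^2=0$, for which $\con_0(\Omega)$ is
represented by a coring with a grouplike element but no prolongation exists.
\end{example}
\begin{proof}
Let $R=\Q[x]$ and choose distinct rationals $a_{n,i}$, $0\leq i\leq n$. Let
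$V$ be the bimodule with $\Q$-basis $e_{n,i}$, $1\leq i\leq n$, where
$xe_{n,i}=a_{n,i-1}e_{n,i}$ and $e_{n,i}x=a_{n,i}e_{n,i}$. Then
$V^{\ot p}\neq0$ for all $p$, while $V^{\ot p}\ot e_{n,i}=0$ for $p\geq i$.
Take $\Omega=R\oplus V$ with $d=0$ and $h=0$. A flat connection is any
module map $\nabla:M\to M\ot V$, and each $m\in M$ is killed by some iterate
$\nabla^p:M\to M\ot V^{\ot p}$. So $\nabla\mapsto\sum_p\nabla^p$ identifies
flat connections with comodules of the coring $\bigoplus_{p\geq0}V^{\ot p}$,
whose coproduct is deconcatenation and in which $1$ is grouplike. By
induction on $n$, the map $j_n$ vanishes on $V^{\ot p}$ for $p>n$. Thus no
$j_n$ is injective, and there is no prolongation.
\end{proof}

\begin{remark}
The order in Theorem~\ref{thm.necessary} has no computable bound, even for
finite dimensional calculi over $R=\Q$. Every finitely presented
$\Q$-algebra $A$ has a presentation by generators $x_i$ and relations of
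degree at most two. Take $\Omega^1$ with a basis $e_i$, take $\Omega^2$ with
a basis indexed by the relations, and put $\Omega^k=0$ for $k>2$. Choose the
product, $d$ and $h$ so that the components of the flatness equation for
$\nabla(m)=\sum_imx_i\ot e_i$ are these relations. Then
$\con_0(\Omega)=\M_A$ and $E={\rm Hom}_\Q(A,-)$, so a prolongation exists if
and only if $\dim A<\infty$. For a given order its existence is a question
about a finite system of linear equations. A computable bound, applied to
group algebras, would therefore decide whether a finitely presented group is
finite. This is impossible by the Adian--Rabin theorem \cite{Rab:rec}.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AdaKou:gre} J.~Ad\'amek and V.~Koubek, On the greatest fixed point
of a set functor, {\em Theoret.\ Comput.\ Sci.} 150 (1995), 57--75.
\bibitem{BegMaj:qua} E.J.~Beggs and S.~Majid, {\em Quantum Riemannian
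Geometry}, Springer, 2020.
\bibitem{BerOgu:not} P.~Berthelot and A.~Ogus, {\em Notes on Crystalline
Cohomology}, Princeton University Press, 1978.
\bibitem{Brz:gro} T.~Brzezi\'nski, The structure of corings with a grouplike
element, arXiv:math/0108117.
\bibitem{Brz:cur} T.~Brzezi\'nski, Curved differential graded algebras and
corings, {\em Bull.\ Belg.\ Math.\ Soc.\ Simon Stevin} 20 (2013), 909--936.
\bibitem{FMW:jet} K.J.~Flood, M.~Mantegazza and H.~Winther, Jet functors in
noncommutative geometry, arXiv:2204.12401.
\bibitem{HirMil:cur} J.~Hirsh and J.~Mill\`es, Curved Koszul duality theory,
{\em Math.\ Ann.} 354 (2012), 1465--1520.
\bibitem{Len:end} H.~Lenzing, Endlich pr\"asentierbare Moduln, {\em Arch.\
Math.} 20 (1969), 262--266.
\bibitem{Mac:cat} S.~Mac Lane, {\em Categories for the Working
Mathematician}, 2nd ed., Springer, 1998.
\bibitem{Mar:not} M.~Marvan, A note on the category of partial differential
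equations, in {\em Differential Geometry and its Applications} (Brno, 1986).
\bibitem{Pos:rel} L.~Positselski, Relative nonhomogeneous Koszul duality,
arXiv:1911.07402.
\bibitem{Rab:rec} M.O.~Rabin, Recursive unsolvability of group theoretic
problems, {\em Ann.\ of Math.} 67 (1958), 172--194.
\bibitem{Roj:mat} A.V.~Rojter, Matrix problems and representations of
BOCS's, in {\em Lecture Notes in Math.} 831, Springer, 1980, 288--324.
\bibitem{Spe:ove} D.C.~Spencer, Overdetermined systems of linear partial
differential equations, {\em Bull.\ Amer.\ Math.\ Soc.} 75 (1969), 179--239.
\bibitem{Swe:pre} M.~Sweedler, The predual theorem to the Jacobson--Bourbaki
theorem, {\em Trans.\ Amer.\ Math.\ Soc.} 213 (1975), 391--406.
\bibitem{Wor:fin} J.~Worrell, On the final sequence of a finitary set
functor, {\em Theoret.\ Comput.\ Sci.} 338 (2005), 184--199.
\end{thebibliography}

\end{document}
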